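\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\DISP}{\textsc{Shortest Two Disjoint Paths}}
\newcommand{\odd}{\operatorname{odd}}

\title{Two Disjoint Paths in Conservative Graphs:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \DISP{} problem asks for two internally vertex-disjoint paths of least total weight between two given vertices of an undirected graph.
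Schlotter proved that it is solvable in polynomial time if no cycle has negative weight and the negative edges form a constant number~$c$ of trees.
We give a short, self-contained proof of this theorem.
It rests on an exchange inequality which, together with Menger's theorem, lets us combine partial solutions without keeping them disjoint.
A small change in one subroutine shows that the problem is fixed-parameter tractable with respect to~$c$, which answers a question of Schlotter.
\end{abstract}

\section{Introduction}

Connecting $k$ given pairs of vertices by disjoint paths is $\mathsf{NP}$-hard when $k$ is part of the input~\cite{Karp}, and polynomial-time solvable in undirected graphs when $k$ is fixed~\cite{RS}.
Minimizing the total length of the paths is more delicate; for two pairs, Bj\"orklund and Husfeldt~\cite{BH} found a randomized polynomial-time algorithm.
If all paths join the same two vertices and edge weights are non-negative, then the minimization problem is a classical application of minimum-cost flows~\cite{Suurballe}.

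Negative weights change the picture, even if they are \emph{conservative}, meaning that every cycle has non-negative weight.
A single shortest path can still be found by matching techniques~\cite[Section~29.2]{Schrijver}, but Schlotter and Seb\H{o}~\cite{SS} showed that finding two is $\mathsf{NP}$-hard.
The negative edges of a conservative graph form a forest, and Schlotter~\cite{Schlotter} proved that the problem becomes tractable when this forest has a constant number~$c$ of components.
Her algorithm runs in $O(n^{2c+9})$ time on $n$-vertex graphs, and she asked whether the exponent can be made independent of~$c$.\footnote{When discussing the contents of~\cite{Schlotter}, we refer to its arXiv version.}
J\"uttner et al.~\cite{Juttner} used a connection with this problem to find shortest odd paths when $c=1$.

The proof in~\cite{Schlotter}, the only one we know of, is long.
It distinguishes separable from non-separable solutions and recurses on sets of negative trees.
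Its core is a dynamic program whose partial solutions must be shown to stay disjoint and to keep several structural invariants.

\medskip
\noindent
{\bf Our contribution.}
We study the same problem.
\begin{center}
\fbox{\parbox{13.6cm}{
\DISP{}:\\[3pt]
\begin{tabular}{p{1cm}p{11.5cm}}
Input: & An undirected graph $G=(V,E)$ with conservative weights $w\colon E\to\mathbb{R}$, and distinct terminals $s,t\in V$.\\
Task: & Among all pairs of $(s,t)$-paths that meet only in $s$ and $t$, find one of least total weight, or report that there is none.
\end{tabular}}}
\end{center}
Our main aim is a short proof of the following result.

\begin{theorem}[Schlotter~\cite{Schlotter}]
\label{thm:main}
For every fixed $c\in\mathbb{N}$, there is a polynomial-time algorithm for the instances of \DISP{} whose negative edges form $c$ trees.
\end{theorem}

Our algorithm takes $O(n^{c+9})$ time. One further lemma removes $c$ from the exponent.

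\begin{theorem}
\label{thm:fpt}
\DISP{} can be solved in $2^{O(c\log c)}n^8$ time, where $c$ is the number of trees formed by the negative edges.
\end{theorem}

The proof has two ideas.
First, negative edges can be added for free: if some pieces have the right degree parities and repeat no negative edge, then \emph{every} solution made of these pieces and of arbitrary negative edges weighs at most as much as the pieces together.
Hence the pieces may intersect, as long as Menger's theorem still guarantees a solution.
Second, the unused negative paths that join the two paths of an optimal solution are ordered like the rungs of a ladder.
Cutting at suitable rungs leaves pieces that can be computed by shortest paths or by flows.
The algorithm is then a shortest-path computation in a digraph whose arcs are such pieces.

Several ingredients come from earlier work.
Lemma~\ref{lem:exchange} is a form of Guan's exchange argument for $T$-joins~\cite{Guan}.
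The two reroutings in Lemma~\ref{lem:rungs}, the rooting of negative trees before a flow computation, and the use of dynamic programming over the two current endpoints all appear in~\cite{Schlotter}.
Lemma~\ref{lem:glue} is a counterpart of the lemma on combining path pairs in that paper.
What we add is the use of Menger's theorem for combining pieces, and a single decomposition that treats all negative trees at once.
No result of~\cite{Schlotter} is assumed.

\medskip
\noindent
{\bf Organization.}
Section~\ref{sec:prelim} fixes notation and lists the textbook facts we need.
Section~\ref{sec:structure} contains the exchange inequality and its consequences.
Section~\ref{sec:algorithm} describes the algorithm and proves both theorems.
Section~\ref{sec:conclusion} lists open questions.

\section{Notation}
\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$ and $n=|V|$.
Graphs are simple, and the two paths of a solution are distinct.
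A path may consist of a single vertex.
We identify paths with their edge sets when convenient, and $P[x,y]$ denotes the subpath of~$P$ between $x$ and~$y$.
For a multiset~$J$ of edges, $w(J)$ is its total weight and $\odd(J)$ is the set of vertices of odd degree in~$J$, both counted with multiplicity.

Let $F$ be the set of edges of negative weight; it is a forest.
The \emph{trees} of a set $F'\subseteq F$ are the edge sets of its connected components, so $F$ has $c$ trees.
A \emph{negative path} is a path contained in~$F$.

A \emph{pair} is a set of two vertices.
A pair $M$ is \emph{tied} if its vertices are joined by a negative path.
We denote this unique path by $F[M]$, and fix one of its edges, $e_M$.
If $M$ is not tied, then any mention of $F[M]$ or $e_M$ is to be ignored.

For pairs $M$ and $N$, an \emph{$(M,N)$-linkage} consists of two vertex-disjoint paths, each leading from $M$ to~$N$.
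A vertex of $M\cap N$ necessarily forms one of the paths by itself.
Viewed as an edge set, an $(M,N)$-linkage $Q$ satisfies $\odd(Q)=M\triangle N$.

We use three standard facts from~\cite{Schrijver}. Running times count arithmetic operations.
\begin{description}
\item[(F1)] (Menger's theorem; Chapter~9.) A graph contains an $(M,N)$-linkage if and only if, for every vertex~$z$, some path from $M$ to $N$ avoids~$z$. A linkage can then be found in $O(n^2)$ time.
\item[(F2)] (Section~29.2.) In an undirected graph with conservative weights, a minimum-weight path between two given vertices can be found in $O(n^3)$ time.
\item[(F3)] (Bellman--Ford and minimum-cost flows; Chapters~8 and~12.) In an $n$-vertex digraph without negative directed cycles, $O(n^3)$ time suffices to find a shortest path between two vertices, or two vertex-disjoint directed paths of minimum total weight from one pair to another, whenever these exist.
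\end{description}

\paragraph*{From terminals to pairs.}
Let $\lambda=1+2\sum_{e\in E}|w(e)|$, and add two new vertices $s'$ and~$t'$.
For each edge $sv$ with $v\neq t$, add an edge $s'v$ of weight $w(sv)+\lambda$.
For each edge $tv$ with $v\neq s$, add an edge $t'v$ of weight $w(tv)+\lambda$.
Every new edge weighs more than $\sum_{e\in E}|w(e)|$, so the weights stay conservative and $F$ does not change.
Let $A=\{s,s'\}$ and $B=\{t,t'\}$.

An $(A,B)$-linkage uses exactly two new edges.
Identifying $s'$ with $s$ and $t'$ with $t$ turns it into a solution that is lighter by~$2\lambda$.
Conversely, one path of any solution has an inner vertex, and moving the two ends of this path to $s'$ and $t'$ gives an $(A,B)$-linkage that is heavier by~$2\lambda$.
From now on $G$ denotes the extended graph, and our task is to find a minimum-weight $(A,B)$-linkage.
Note that neither $A$ nor $B$ is tied.

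\section{Structural Observations}
\label{sec:structure}

We first prove the exchange inequality.
We then apply it twice: to describe an optimal linkage (Section~\ref{sec:rungs}), and to combine linkages that may intersect (Section~\ref{sec:glue}).

\subsection{An Implication of Conservative Weights}

\begin{lemma}
\label{lem:exchange}
Let $J$ be a multiset of edges in which no negative edge is repeated, and let $Q$ be an edge set with $\odd(Q)=\odd(J)$.
If $Q\setminus J$ denotes the set of edges of $Q$ that do not occur in~$J$, then
\[ w(Q)\le w(J)+2w(Q\setminus J). \]
\end{lemma}

\begin{proof}
Obtain $K$ from $J$ by removing one copy of each edge of $Q$ that occurs in~$J$, and adding $Q\setminus J$.
All degrees in $K$ are even, and no negative edge is repeated.
So $K$ splits into cycles of~$G$ and doubled non-negative edges.
Hence $0\le w(K)=w(J)-w(Q)+2w(Q\setminus J)$.
\end{proof}

\subsection{Solution Structure on the Negative Forest}
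\label{sec:rungs}

Let $P$ be a minimum-weight $(A,B)$-linkage, with paths $P_1$ and $P_2$ traversed from $A$ to~$B$.

\begin{definition}[\bf Rung]
A \emph{rung} is a negative path with at least one edge that has both endpoints on~$P$, but has no inner vertex on~$P$ and no edge in~$P$.
\end{definition}

\begin{observation}
\label{obs:cut}
If a negative path has both endpoints on~$P$, then the vertices of $P$ cut it into rungs and single edges of~$P$.
\end{observation}

\begin{lemma}
\label{lem:rungs}
The rungs have the following properties.
\begin{description}
\item[(a)] Each rung has one endpoint on $P_1$ and the other on $P_2$.
\item[(b)] Distinct rungs share no inner vertex and no edge.
\item[(c)] The rungs can be numbered $R_1,\dots,R_m$, with $R_i$ joining $p_i\in V(P_1)$ to $q_i\in V(P_2)$, so that $p_1,\dots,p_m$ appear in this order on~$P_1$ and $q_1,\dots,q_m$ appear in this order on~$P_2$, with repetitions allowed.
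\end{description}
\end{lemma}

\begin{proof}
No $(A,B)$-linkage $Q\subseteq P\cup F$ contains a rung, since Lemma~\ref{lem:exchange} would give $w(Q)\le w(P)+2w(Q\setminus P)<w(P)$.

(a) If a rung had both endpoints $x,y$ on $P_h$, then substituting it for $P_h[x,y]$ would give such a linkage.

(b) Distinct rungs have distinct pairs of endpoints, because $F$ is a forest.
By~(a), they have distinct endpoints $x$ and $y$ on the same path~$P_h$.
If they shared an inner vertex, their union would contain a rung from $x$ to~$y$, contradicting~(a).
A common edge would therefore have both endpoints on~$P$, and both rungs would consist of this edge.

(c) Sort the rungs by their endpoints on~$P_1$, breaking ties by their endpoints on~$P_2$.
If the claim fails, then for some $i<j$ the vertex $p_i$ strictly precedes~$p_j$, while $q_j$ strictly precedes~$q_i$.
Follow $P_1$ up to~$p_i$, then $R_i$, and then $P_2$ from~$q_i$ on.
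Also follow $P_2$ up to~$q_j$, then $R_j$, and then $P_1$ from~$p_j$ on.
By~(b), these two paths form an $(A,B)$-linkage in $P\cup F$ that contains a rung, a contradiction.
\end{proof}

Let $P_1$ run from $p_0$ to $p_{m+1}$, and $P_2$ from $q_0$ to $q_{m+1}$; see Figure~\ref{fig:ladder}.
Put $M_i=\{p_i,q_i\}$.
Then $M_0=A$, $M_{m+1}=B$, and $R_i=F[M_i]$ for $i\in[m]$.
The pairs $M_0,\dots,M_{m+1}$ are distinct.
For $i\le j$, let $P[i,j]$ be the $(M_i,M_j)$-linkage formed by $P_1[p_i,p_j]$ and $P_2[q_i,q_j]$.
A vertex is \emph{before}~$M_i$ if it strictly precedes $p_i$ on~$P_1$ or $q_i$ on~$P_2$; \emph{after} is defined symmetrically.

\begin{figure}[t]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.5pt}]
\draw[thick] (0,1.3)--(11,1.3);
\draw[thick] (0,0)--(11,0);
\node at (-0.7,1.3) {$P_1$};
\node at (-0.7,0) {$P_2$};
\node[dot,label=above:{$p_0$}] at (0,1.3) {};
\node[dot,label=above:{$p_1$}] (p1) at (1.8,1.3) {};
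\node[dot,label=above:{$p_2=p_3=p_4$}] (p2) at (5.2,1.3) {};
\node[dot,label=above:{$p_5$}] (p5) at (8.8,1.3) {};
\node[dot,label=above:{$p_6$}] at (11,1.3) {};
\node[dot,label=below:{$q_0$}] at (0,0) {};
\node[dot,label=below:{$q_1$}] (q1) at (1.8,0) {};
\node[dot,label=below:{$q_2$}] (q2) at (3.8,0) {};
\node[dot,label=below:{$q_3$}] (q3) at (5.2,0) {};
\node[dot,label=below:{$q_4=q_5$}] (q4) at (7,0) {};
\node[dot,label=below:{$q_6$}] at (11,0) {};
\draw[dashed] (p1)--(q1) (p2)--(q2) (p2)--(q3) (p2)--(q4) (p5)--(q4);
\end{tikzpicture}
\caption{A linkage with five rungs, drawn dashed. Every index except~$3$ is a checkpoint in the sense of Definition~\ref{def:checkpoint}.}
\label{fig:ladder}
\end{figure}

Between two consecutive rungs, $P$ uses the negative edges in a very restricted way.

\begin{definition}[\bf Thin linkage]
For pairs $M$ and $N$, let $F_{M,N}=F\setminus\{e_M,e_N\}$; this forest has at most $c+2$ trees.
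An $(M,N)$-linkage $Q$ is \emph{thin} if $Q\cap F\subseteq F_{M,N}$ and, for each tree $T$ of~$F_{M,N}$, the edge set $Q\cap T$ is empty or a single path.
\end{definition}

\begin{lemma}
\label{lem:thin}
For $0\le i\le m$, the linkage $Q=P[i,i+1]$ is thin.
\end{lemma}

\begin{proof}
The edges $e_{M_i}$ and $e_{M_{i+1}}$ lie on rungs, so they are not in~$Q$.
It remains to show that every path $Y\subseteq F_{M_i,M_{i+1}}$ with both endpoints on~$Q$ is contained in~$Q$.
Cut $Y$ into rungs and edges of $P$ as in Observation~\ref{obs:cut}.

Suppose that $Y$ contains a vertex $v$ before~$M_i$; then $i\ge1$.
If a rung or an edge of $P$ has one endpoint before~$M_i$, then its other endpoint is before~$M_i$ or in~$M_i$.
So, following $Y$ from $v$ in either direction, we reach a vertex of~$M_i$.
Hence $Y$ contains $F[M_i]$ and thus $e_{M_i}$, a contradiction.
Symmetrically, $Y$ contains no vertex after~$M_{i+1}$.

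Therefore each part of $Y$ has both endpoints on~$Q$.
Only $R_i$ and $R_{i+1}$ can be rungs with this property, and $Y$ contains neither.
So each part is an edge of~$Q$.
\end{proof}

\subsection{Combining Linkages}
\label{sec:glue}

The linkages in the next lemma may share vertices and non-negative edges.

\begin{lemma}
\label{lem:glue}
Let $N_0,\dots,N_k$ be pairs, where $k\ge1$, and let $Q_h$ be an $(N_{h-1},N_h)$-linkage for each $h\in[k]$.
Assume that
\begin{description}
\item[(i)] no negative edge belongs to two of these linkages, and
\item[(ii)] for each $h\in[k-1]$, the pair $N_h$ is tied and $Q_h$ contains no inner vertex of $F[N_h]$.
\end{description}
Then $H=(V,F\cup Q_1\cup\dots\cup Q_k)$ contains an $(N_0,N_k)$-linkage, and every such linkage in $H$ has weight at most $\sum_{h=1}^k w(Q_h)$.
\end{lemma}

\begin{proof}
Fix a vertex $z$, and let $X$ be the set of vertices reachable from $N_0\setminus\{z\}$ in $H-z$.
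We show by induction that $N_h\setminus\{z\}\subseteq X$ for $0\le h<k$; this is clear for $h=0$.
For $h\ge1$, each path of $Q_h$ that avoids $z$ starts in~$X$, and so ends in~$X$.
If both paths avoid $z$, we are done.
Otherwise exactly one does, which puts one vertex of $N_h$ in~$X$.
As $z$ lies on~$Q_h$, it is not an inner vertex of $F[N_h]$.
So the other vertex of $N_h$ either equals $z$ or is reached along $F[N_h]$.
This completes the induction.

One path of $Q_k$ avoids $z$, so $X$ meets $N_k$.
By~(F1), $H$ contains an $(N_0,N_k)$-linkage.
Let $Q$ be any such linkage, and let $J$ be the multiset sum of $Q_1,\dots,Q_k$.
The sets $N_{h-1}\triangle N_h$ telescope, so $\odd(J)=N_0\triangle N_k=\odd(Q)$.
Since $Q\setminus J\subseteq F$, condition~(i) and Lemma~\ref{lem:exchange} give $w(Q)\le w(J)$.
\end{proof}

\section{Polynomial-Time Algorithm for Constant \texorpdfstring{$c$}{c}}
\label{sec:algorithm}

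We state the algorithm in Section~\ref{sec:description}.
In Section~\ref{sec:checkpoints} we cut an optimal linkage into pieces of the kind the algorithm considers, and in Section~\ref{sec:pieces} we show how to compute such pieces.
The theorems follow in Section~\ref{sec:assembling}.

\subsection{The Algorithm}
\label{sec:description}

To meet condition~(i) of Lemma~\ref{lem:glue}, we record the current pair together with a set $S$ of negative edges that may no longer be used.
Few such sets will be needed.

\begin{definition}[\bf State]
Let $M=\{p,q\}$ be a tied pair and $S\subseteq F$.
We call $(M,S)$ a \emph{state} if there is a set $D\subseteq F$, consisting of $e_M$, at most one further edge at~$p$, and at most one further edge at~$q$, such that $S\setminus D$ is a union of trees of $F\setminus D$.
In addition, $(A,\emptyset)$ and $(B,F)$ are states.
\end{definition}

There are at most $n+2|F|\le 3n$ ways to choose a vertex and at most one negative edge at it.
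Given $M$ and~$D$, the set $S$ is determined by a subset of $D$ and a subset of the at most $c+3$ trees of $F\setminus D$.
Thus there are $O(2^cn^2)$ states, and they can be listed in $O(2^cn^3)$ time.

\begin{definition}[\bf Elementary linkage]
An $(M,N)$-linkage is \emph{elementary} if it is thin or if $M\cap N\neq\emptyset$.
\end{definition}

Algorithm~\ref{alg:main} builds a digraph $\Gamma$ on the states.
It calls a subroutine $\textsc{Link}(G',M,N)$, provided by Lemma~\ref{lem:link}, which looks for an $(M,N)$-linkage in a subgraph $G'$ that is at least as light as every elementary one.

\begin{algorithm}[ht]
\caption{Finding a minimum-weight $(A,B)$-linkage.}
\label{alg:main}
\begin{algorithmic}[1]
\Require The graph $G$, conservative weights $w$, and the pairs $A$ and $B$ from Section~\ref{sec:prelim}.
\Ensure A minimum-weight $(A,B)$-linkage, or $\varnothing$ if there is none.
\State Let $\Gamma$ have the states as its nodes, and no arcs.
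\ForAll{distinct states $(M,S)$ and $(N,S')$ with $S\subseteq S'$}
  \State Obtain $G'$ from $G$ by deleting the negative edges outside $S'\setminus S$
  \Statex \hspace{3em} and the inner vertices of $F[N]$.
  \If{$\textsc{Link}(G',M,N)$ returns a linkage $Q$}
    \State Add an arc from $(M,S)$ to $(N,S')$ with label $Q$ and length $w(Q)$.
  \EndIf
\EndFor
\If{$\Gamma$ has no path from $(A,\emptyset)$ to $(B,F)$} \Return $\varnothing$.
\EndIf
\State Find a shortest such path, and let $Q_1,\dots,Q_k$ be its labels.
\State \Return any $(A,B)$-linkage contained in $F\cup Q_1\cup\dots\cup Q_k$.
\end{algorithmic}
\end{algorithm}

\subsection{Properties of an Optimal Linkage}
\label{sec:checkpoints}

We keep the notation of Section~\ref{sec:rungs}.
If many rungs share an endpoint, then a cut in the middle of them may divide the negative edges at that vertex arbitrarily, and no state describes such a division.
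We therefore cut only at the other rungs.

\begin{definition}[\bf Checkpoint]
\label{def:checkpoint}
An index $i\in[m]$ is a \emph{checkpoint} if $M_{i-1}\cap M_i\cap M_{i+1}=\emptyset$.
The indices $0$ and $m+1$ are also checkpoints.
\end{definition}

\begin{lemma}
\label{lem:elementary}
If $i<j$ are consecutive checkpoints, then $P[i,j]$ is elementary.
\end{lemma}

\begin{proof}
If $j=i+1$, apply Lemma~\ref{lem:thin}.
Otherwise, for each $h$ with $i<h<j$, choose $z_h\in M_{h-1}\cap M_h\cap M_{h+1}$.
Two consecutive choices $z_h$ and $z_{h+1}$ both lie in $M_h\cap M_{h+1}$, which has only one element.
So all the $z_h$ are the same vertex, and it lies in $M_i\cap M_j$.
\end{proof}

\begin{lemma}
\label{lem:states}
One can assign a set $S_i\subseteq F$ to each checkpoint~$i$, with $S_0=\emptyset$ and $S_{m+1}=F$, so that
\begin{description}
\item[(a)] $S_i\subseteq S_j$ whenever $i<j$;
\item[(b)] $S_i\cap P=F\cap P[0,i]$;
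\item[(c)] $(M_i,S_i)$ is a state.
\end{description}
\end{lemma}

\begin{proof}
Let $F_0$ be obtained from $F$ by deleting the edges of $P$ and the edges $e_{M_1},\dots,e_{M_m}$.
By Observation~\ref{obs:cut}, no path in $F_0$ joins two distinct vertices of~$P$.
By Lemma~\ref{lem:rungs}(b), all edges of $R_j$ except $e_{M_j}$ belong to~$F_0$.

Only the checkpoints $i\in[m]$ need attention.
Let $Z_i$ consist of the vertices before $M_i$ and the vertices of $M_i\setminus M_{i+1}$.
Let $U_i\supseteq Z_i$ be the set of vertices reachable from $Z_i$ along edges of~$F_0$, so $U_i\cap V(P)=Z_i$.
Define
\[ S_i=\{xy\in F: x,y\in U_i\}\;\cup\;\bigl(F\cap P[0,i]\bigr). \]

(a) Every vertex of $Z_i$ is before~$M_{i+1}$. So $Z_i\subseteq Z_j$ for checkpoints $i<j\le m$, and hence $S_i\subseteq S_j$.

(b) An edge of $P$ outside $P[0,i]$ has an endpoint after~$M_i$, and this endpoint is not in~$U_i$.

(c) Let $D$ consist of $e_{M_i}$ and all negative edges with exactly one endpoint in~$U_i$.
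Every edge of $P[0,i]$ has an endpoint in~$U_i$.
So $S_i\setminus D$ is the set of edges of $F\setminus D$ inside~$U_i$, which is a union of trees of $F\setminus D$.
It remains to check that $D$ has the required form.
Consider a negative edge $e$ with exactly one endpoint in~$U_i$.
Then $e\notin F_0$, which leaves two cases.

If $e\in P$, then $e$ has exactly one endpoint in~$Z_i$.
There is at most one such edge on~$P_1$, and it is incident with~$p_i$.
The same holds for $P_2$ and~$q_i$.

If $e=e_{M_j}$, then exactly one vertex of $M_j$ is in~$Z_i$, since the rest of $R_j$ lies in~$F_0$.
This rules out $j>i$, as then no vertex of $M_j$ is before~$M_{i+1}$.
If $j<i$, then the vertex of $M_j$ outside $Z_i$ lies in $M_j\cap M_i\cap M_{i+1}$.
By the order of the rungs it also lies in $M_{i-1}$, which is impossible at a checkpoint.
Hence $e=e_{M_i}$.
\end{proof}

\subsection{Computing Partial Solutions}
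\label{sec:pieces}

\begin{lemma}
\label{lem:link}
There is a procedure $\textsc{Link}(G',M,N)$ that takes a subgraph $G'$ of~$G$ and pairs $M$ and~$N$, runs in $O(n^{c+5})$ time, and returns either an $(M,N)$-linkage in~$G'$ or nothing.
If $G'$ contains an elementary $(M,N)$-linkage~$Q$, then it returns a linkage of weight at most~$w(Q)$.
\end{lemma}

\begin{proof}
We may assume $M\cup N\subseteq V(G')$, as otherwise there is no linkage.
If $M=\{z,x\}$ and $N=\{z,y\}$, then a linkage consists of the vertex $z$ and an $(x,y)$-path in $G'-z$.
We find a lightest one by~(F2).

Now let $M\cap N=\emptyset$.
Choose a root in each tree of $F_{M,N}$ and orient the tree away from it; there are at most $n^{c+2}$ choices.
Form a digraph from $G'$ by giving each edge of $F_{M,N}$ its chosen direction, deleting $e_M$ and~$e_N$, and giving each non-negative edge both directions.
A directed cycle is either a cycle of $G$ or a non-negative edge traversed twice, so none is negative.
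Use~(F3) to find two vertex-disjoint directed paths from $M$ to $N$ of minimum total weight.
Return the lightest linkage found over all choices of roots.

Let $Q$ be a thin $(M,N)$-linkage in~$G'$, traversed from $M$ to~$N$.
If every tree $T$ with $Q\cap T\neq\emptyset$ is rooted at the first vertex of the path $Q\cap T$, then both paths of $Q$ are directed paths of the digraph.
So the returned linkage weighs at most~$w(Q)$.
\end{proof}

This already suffices for Theorem~\ref{thm:main}.
For Theorem~\ref{thm:fpt} we need fewer orientations per tree.
Logarithmic bounds of the following kind are known from work on network orientation~\cite{Elberfeld}, and we claim no novelty for the lemma or its proof.

\begin{lemma}
\label{lem:orient}
For a tree $T$ with $h\ge1$ edges, one can construct in $O(h^3)$ time a list of at most $2+2\log_{3/2}h$ orientations such that every path of~$T$, traversed in either direction, is a directed path in one of them.
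\end{lemma}

\begin{proof}
For $h=1$, take both orientations.
For $h\ge2$, let $x$ be a centroid of~$T$, that is, a vertex for which each component of $T-x$ has at most $(h+1)/2$ vertices.
Such a component, together with its edge to~$x$, forms a branch with at most $\lfloor(h+1)/2\rfloor\le 2h/3$ edges.
Collect branches, largest first, until they have at least $h/3$ edges in total.
This splits $T$ into subtrees $T_1$ and $T_2$ that meet only in~$x$ and have at most $2h/3$ edges each.

Take the orientation with $T_1$ directed towards $x$ and $T_2$ away from~$x$, and also its reverse.
These serve all paths with edges in both subtrees.
For the other paths, construct lists for $T_1$ and $T_2$ recursively, pad the shorter one with repetitions, and combine their $j$-th members for each~$j$.
In total we use at most $4+2\log_{3/2}(2h/3)=2+2\log_{3/2}h$ orientations.
There are fewer than $2h$ recursive calls, each taking $O(h^2)$ time.
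\end{proof}

\subsection{Assembling the Parts}
\label{sec:assembling}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Along a directed cycle of $\Gamma$ the set $S$ is constant, so the labels on the cycle contain no negative edges.
Thus $\Gamma$ has no negative directed cycle, and~(F3) applies to it.

Consider any path in $\Gamma$ from $(A,\emptyset)$ to $(B,F)$.
The sets $S$ are nested along it, and the label of an arc from $(M,S)$ to $(N,S')$ uses negative edges only from $S'\setminus S$.
So the labels satisfy condition~(i) of Lemma~\ref{lem:glue}.
The inner nodes of the path have tied pairs, and the definition of~$G'$ gives condition~(ii).
Hence, if such a path exists, the algorithm returns an $(A,B)$-linkage whose weight is at most the length of a shortest one.

Conversely, suppose that an $(A,B)$-linkage exists, and let $P$ be one of minimum weight.
Take the states from Lemma~\ref{lem:states}, and let $i<j$ be consecutive checkpoints.
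We have $S_i\subseteq S_j$, and the negative edges of $P[i,j]$ lie in $S_j\setminus S_i$.
If $j\le m$, then $P[i,j]$ also avoids the inner vertices of the rung $F[M_j]$.
So $P[i,j]$ lies in the graph $G'$ built for the states $(M_i,S_i)$ and $(M_j,S_j)$, and it is elementary by Lemma~\ref{lem:elementary}.
By Lemma~\ref{lem:link}, $\Gamma$ has an arc from $(M_i,S_i)$ to $(M_j,S_j)$ of length at most $w(P[i,j])$.
These arcs form a path from $(A,\emptyset)$ to $(B,F)$ of length at most~$w(P)$.
The algorithm therefore returns a minimum-weight linkage.

There are $O(4^cn^4)$ calls to \textsc{Link}, each taking $O(n^{c+5})$ time.
A shortest path in $\Gamma$ is found in $O(8^cn^6)$ time, and the output is found by~(F1).
For fixed $c$, the total is $O(n^{c+9})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
In the proof of Lemma~\ref{lem:link}, choose the orientation of each tree of $F_{M,N}$ from the list given by Lemma~\ref{lem:orient}, instead of choosing a root.
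A thin linkage has at most one path in each tree, so it is still present in one of the digraphs.
Each call to \textsc{Link} now takes $(O(\log n))^{c+2}\,n^3$ time, and the whole algorithm takes $(O(\log n))^{c+2}\,n^7$ time.
Finally, for $k=c+2$ we have $\ln n=k\ln n^{1/k}\le kn^{1/k}$, and so $(\ln n)^k\le k^kn$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have reproved Schlotter's theorem by cutting an optimal solution at its rungs and recombining pieces with Menger's theorem.
The same argument gives fixed-parameter tractability in the number~$c$ of negative trees.
Can the dependence on $c$ be lowered to $2^{O(c)}$?

We have not settled the question from~\cite{Schlotter} about three or more paths.
Lemma~\ref{lem:exchange} applies to any number of paths, but both the linear order of the rungs and Lemma~\ref{lem:glue} rely on there being only two.

\end{document}
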